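\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.3cm,2.3cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\xc}{x_{\mathrm{cr}}}
\newcommand{\yc}{y_{\mathrm{cr}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{\textsc{The exponent $5/2$ for catalytic equations\\ via convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Contat \& Curien that positive non-linear polynomial equations with one catalytic variable, of any order, have the counting exponent $5/2$. The kernel of such an equation is convex in the catalytic variable, and this forces a local discriminant to vanish to order exactly three at the critical point. The exponent then follows by differentiating the equation twice and evaluating at one positive root of the kernel. No probability theory and no computer algebra are needed.
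\end{abstract}

\section{Introduction}

\paragraph{Positive catalytic equations and the exponent $5/2$.}
Many recursive decompositions, beginning with those of Tutte for planar maps \cite{Tut63}, lead to an equation
\begin{equation}\label{eq:main}
F=x\,Q\big(y,F,\Delta F,\dots,\Delta^{K}F\big),\qquad\text{where}\quad
F=\sum_{p\geq0}W_p(x)\,y^p,\quad \Delta^iF=\sum_{p\geq0}W_{p+i}(x)\,y^p,
\end{equation}
and $Q(y,f_0,\dots,f_K)$ is a polynomial with non-negative coefficients. It has a unique formal power series solution $F(x,y)$, whose coefficients are non-negative. Bousquet-M\'elou \& Jehanne \cite{BMJ06} showed that $F$ is algebraic, but this does not determine the type of its singularities. For non-linear equations with $K=1$, Drmota, Noy \& Yu \cite{DNY22} proved that the coefficients of $W_0$ carry the factor $n^{-5/2}$; see also \cite{Sch23,DS24}. Drmota \& Hainzl \cite{DH23} treated $K=2$, assuming that a certain combination of third derivatives does not vanish. The general case is Theorem~1 of Contat \& Curien \cite{CC25}:

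\begin{theorem}[Contat \& Curien]\label{thm:main}
Under the assumptions $(*)$ of Section~\ref{sec:assumptions}, there are $\xc\in(0,\infty)$ and $C>0$ such that
$$[x^n][y^0]F(x,y)\sim C\cdot \xc^{-n}\cdot n^{-5/2}\qquad\text{as }n\to\infty.$$
\end{theorem}

To our knowledge theirs is the only proof for general $K$; see the account of Banderier \& Drmota \cite{BD26}, who treat linear systems. It encodes \eqref{eq:main} by fully parked trees and finds a random walk along their branches. It then uses stable L\'evy processes, the Lamperti transform, a computer-assisted determination of the roots of two special functions, and fluctuation and renewal theory. The purpose of this note is to replace all these steps by calculus. The argument has two parts.

\paragraph{A convex kernel.}
Differentiating \eqref{eq:main} in $x$ gives a linear equation, in which $\partial_xF$ is multiplied by the \textbf{kernel} $1-A(x,y)$. Here $A$ is a Laurent series in $y$ with non-negative coefficients, so it is \textbf{convex} in $y$. Near the radius of convergence $\yc^x$ of $F(x,\cdot)$, the function $A-1$ behaves like a multiple of $(\yc^x-y)^{\ell/2}$ with $\ell$ odd. Since $\partial_y^2A$ is bounded below by a positive constant, $\ell$ is $1$ or $3$, and we show that $\ell=3$ exactly when $x=\xc$. This already gives a second result of \cite{CC25}:

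\begin{corollary}[Asymptotics in the catalytic variable]\label{cor:y}
Assume $(*)$. For each $x\in(0,\xc]$ there is $C^x>0$ such that, as $p\to\infty$,
$$W_p(x)\sim C^x\cdot(\yc^x)^{-p}\cdot\begin{cases}p^{-3/2}&\text{if }x<\xc,\\ p^{-5/2}&\text{if }x=\xc.\end{cases}$$
\end{corollary}

\paragraph{One root instead of $K$.}
To \emph{compute} $W_0,\dots,W_{K-1}$, the kernel method uses $K$ roots of the kernel. To \emph{estimate} their derivatives, one positive root $u(x)$ is enough, because the linear relation that it provides has positive coefficients. With $\yc=\yc^{\xc}$ and $m(x)=-\partial_yA(x,u(x))$, we shall see that, up to bounded factors as $x\uparrow\xc$,
$$W_0''\asymp u'\asymp m^{-2}\qquad\text{and}\qquad m^2\asymp\yc-u .$$
Thus $(\yc-u)\,u'\asymp1$. Integrating gives $W_0''\asymp(\xc-x)^{-1/2}$, which identifies the exponent in the Puiseux expansion of $W_0$.

\paragraph{What is borrowed.}
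That roots of the kernel are double roots of a discriminant is the principle of Brown's quadratic method \cite{Bro65}, extended in \cite{BMJ06}. The collision of such a double root with a branch point at criticality is familiar from solved models of maps, as in \cite{BIPZ78}. For $K=1$, the device of differentiating in $x$ and then substituting the root appears in \cite{Sch23,DH23}. The paper \cite{DH23} also singles out the positive root for every $K$, and uses a convexity inequality for linear equations. Our preliminary Lemma~\ref{lem:radii} follows the corresponding lemma of \cite{CC25}, and Proposition~\ref{prop:dichotomy} is an analytic form of their dichotomy; both are proved here in full. The scaling limit of fully parked trees, also obtained in \cite{CC25}, is neither used nor reproved.

\section*{Table of notation}
\begin{tabular}{ll}
$g\succeq h$ & all coefficients of the series $g-h$ are non-negative\\
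$g\rhd h$ & $g\succeq\gamma x^{e}h$ for some $\gamma>0$ and some integer $e\geq0$\\
$g\lesssim h$, \ $g\asymp h$ & $g=O(h)$, resp.\ $g=O(h)$ and $h=O(g)$, for $g,h>0$ and $x\uparrow\xc$\\
$\xc$, \ $\yc^x$, \ $\yc$ & radii of convergence of $W_0$, of $F(x,\cdot)$ and of $F(\xc,\cdot)$\\
$\bW$ & the vector $(W_0,\dots,W_{K-1})$\\
$P$, \ $A$, \ $B_j$ & see \eqref{eq:defP}, \eqref{eq:defA} and \eqref{eq:signs}\\
$u$, \ $m$ & positive root of the kernel $1-A$, and slope of the kernel there
\end{tabular}

\section{The equation as a positive system}

In this section we state the hypotheses and check that $F$ is finite at its radii of convergence.

\subsection{Standing assumptions and classical tools}\label{sec:assumptions}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Assumptions $(*)$.}
\begin{enumerate}
\item \emph{(Branching)} Some monomial of $Q$ has total degree at least $2$ in $f_0,\dots,f_K$.
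\item \emph{(Connectivity)} The polynomial $Q(0,f_0,\dots,f_K)$ depends on $f_d$ for some $d\geq1$, and none of the series $W_p$ is zero.
\item \emph{(Aperiodicity)} The series $W_0$ has only one singularity on its circle of convergence.
\end{enumerate}
\end{minipage}}
\medskip

These are items 3, 5 and 6 of the standing assumptions of \cite{CC25}. Connectivity is phrased there with the oriented graph having an edge $i\to j$ when $W_j$ occurs in the equation for $W_i$: the vertex $0$ must lead to a positive vertex. This is our condition, since $W_0=xQ(0,W_0,\dots,W_K)$. Their items 1 and 2 say that $Q$ is a polynomial and normalize the weights of the tree model, and we do not need their item~4. We take $K$ to be the largest index such that $Q$ depends on $f_K$, so that $K\geq d\geq1$.

Besides the implicit function theorem, we quote the following results.
\begin{itemize}
\item \emph{Algebraicity} \cite[Theorem 3]{BMJ06}. For any polynomial $Q$ the solution of \eqref{eq:main} is algebraic, and hence so is $W_0$. Therefore $W_0$ converges near $0$ and has a convergent Puiseux expansion at each of its singularities \cite[Section VII.7]{FS09}. This input is also used in \cite{CC25}.
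\item \emph{Pringsheim's theorem} \cite[Theorem IV.6]{FS09}. A power series with non-negative coefficients and radius of convergence $\rho\in(0,\infty)$ is singular at $\rho$.
\item \emph{Transfer} \cite[Corollary VI.1]{FS09}. Let $g$ be analytic in $\{|z|<\rho+\varepsilon\}\setminus[\rho,\infty)$ and equal to a polynomial plus $(c+o(1))(1-z/\rho)^\theta$ as $z\to\rho$, with $c\neq0$ and $\theta\notin\mathbb Z$. Then $[z^n]g\sim c\,\rho^{-n}n^{-\theta-1}/\Gamma(-\theta)$.
\item \emph{Weierstrass preparation in degree two} \cite[Theorem 7.5.1]{Hor}. If $P(\xi,z)$ is real analytic, with $\xi\in\mathbb R^n$ and $z\in\mathbb R$, and if $P=P_z=0\neq P_{zz}$ at some point, then near that point $P=U(\xi,z)\big((z-S(\xi))^2-D(\xi)\big)$, where $U,S,D$ are real analytic and $U$ does not vanish.
\end{itemize}

\subsection{Radii of convergence}

Let $s$ be the least index such that $f_s$ occurs in a monomial of $Q$ of degree at least $2$ in the $f_i$, and fix such a monomial $y^bf_sf_t\cdots$, where $t=s$ is allowed. On series with non-negative coefficients, the relation $\rhd$ is transitive and compatible with products. By connectivity, $\Delta^iF\succeq W_i\rhd1$ for all $i$. Keeping a single monomial of $Q$ in \eqref{eq:main} therefore gives
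\begin{equation}\label{eq:two}
F\rhd\Delta^dF\qquad\text{and}\qquad F\rhd y^b\,\Delta^sF\,\Delta^tF .
\end{equation}

\begin{lemma}[Finiteness at the boundary]\label{lem:radii}\leavevmode
\begin{enumerate}
\item[(i)] All the $W_p$ have the same radius of convergence $\xc\in(0,\infty)$, and $W_p(\xc)<\infty$. Moreover $W_p''\lesssim1+(W_0')^2+W_0''$ for each fixed $p$.
\item[(ii)] For $x\in(0,\xc]$ we have $\yc^x\in(0,\infty)$ and $F(x,\yc^x)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $j\geq0$ and $p\geq s$. For $k$ large, extracting coefficients in \eqref{eq:two} gives $W_j\rhd W_{j+kd}\rhd W_pW_r\rhd W_p$ for some $r$. As $j$ is arbitrary, we also have $W_r\rhd W_p$. Hence
\begin{equation}\label{eq:compare}
W_j\rhd W_p\quad\text{and}\quad W_j\rhd W_p^2\qquad\text{for all }j\geq0,\ p\geq s.
\end{equation}
So the $W_p$ with $p\geq s$ have a common radius $\xc$, which is positive because $W_0\rhd W_s$. From $W_s\rhd W_s^2$ we get $\gamma x^eW_s(x)\leq1$ on $(0,\xc)$. Since $W_s$ is not constant, $\xc$ and $W_s(\xc)$ are finite. For $p\geq s$, \eqref{eq:compare} now yields $W_p(\xc)<\infty$, $W_p'\lesssim W_0'$ and $W_p''\lesssim W_0''$.

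If $s\geq1$, it remains to treat $V=(W_0,\dots,W_{s-1})$. These series enter the right side of \eqref{eq:main} only through linear monomials $y^cf_i$. Their equations thus read $V=xMV+R$, where $M$ is a constant non-negative matrix and $R$ is polynomial in $x$ and finitely many $W_p$ with $p\geq s$. Put $N=b+s$. A linear monomial that contributes $W_j$ to the equation for $W_p$ contributes $W_{j+N}$ to the equation for $W_{p+N}$. The latter equation also receives a non-zero term from $y^bf_sf_t\cdots$. So the finite positive vector $v=(W_{j+N}(\xc))_{j<s}$ satisfies $\xc Mv<v$ in every entry, and $\xc M$ has spectral radius less than $1$. Consequently $V=(I-xM)^{-1}R$, where the first factor is analytic on a disk of radius larger than $\xc$. This shows that $V(\xc)$ is finite and, after two differentiations, gives the bound on $V''$. Each entry of $V$ has radius exactly $\xc$ by \eqref{eq:compare}.

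(ii) Fix $x$. By the first relation in \eqref{eq:two}, the ratio $W_{p+d}(x)/W_p(x)$ is bounded in $p$, so $\yc^x>0$. Let $G=\Delta^KF$. Since $\Delta^iF\succeq y^{K-i}G$ for $i\leq K$, the second relation gives $\gamma>0$ and an integer $e$ such that
$$\gamma y^{e}G^2\leq F=\sum_{j<K}W_jy^j+y^KG\qquad\text{for }0<y<\yc^x.$$
Dividing by $y^eG$ and using $G\geq W_K>0$, we see that $G(x,y)$ is bounded by a fixed Laurent polynomial in $y$. All coefficients of $G(x,\cdot)$ are positive, so this forces $\yc^x<\infty$. Then $G(x,\yc^x)<\infty$ by monotone convergence.
\end{proof}

In particular $F(x,\cdot)$ is continuous on the closed disk $|y|\leq\yc^x$. Also $F$ is jointly continuous for $|x|\leq\xc$, $|y|\leq\yc$, and analytic in the interior of this set.

\section{A convex kernel}

In this section we determine the singularity of $F(x,\cdot)$ at $\yc^x$.

\subsection{The kernel and the local discriminant}

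For $\bw=(w_0,\dots,w_{K-1})$ and $y\neq0$, set
\begin{equation}\label{eq:defP}
P(x,\bw,y,z)=x\,Q(y,z_0,\dots,z_K)-z,\qquad\text{where}\quad z_i=y^{-i}\Big(z-\sum_{j<i}w_jy^j\Big).
\end{equation}
Equation \eqref{eq:main} says that $P$ vanishes \textbf{along the solution}, that is, at $\bw=\bW(x)$ and $z=F(x,y)$. Subscripts, as in $P_z$, denote partial derivatives taken before this substitution, while $\partial_x$ and $\partial_y$ act after it. Let $A_i=x\,Q_{f_i}(y,F,\dots,\Delta^KF)\succeq0$ and
\begin{equation}\label{eq:defA}
A(x,y)=\sum_{i=0}^Ky^{-i}A_i(x,y)=\sum_{k\geq-K}a_k(x)\,y^k .
\end{equation}
For $0<x\leq\xc$ and $0<y\leq\yc^x$ all the $\Delta^iF$ are positive. So along the solution
\begin{equation}\label{eq:signs}
P_z=A-1,\qquad P_x=F/x>0,\qquad B_j:=-P_{w_j}=\sum_{i>j}y^{j-i}A_i>0,\qquad P_{zz}>0 .
\end{equation}
Here $B_j>0$ because $A_K>0$, and $P_{zz}=x\sum_{i,j}y^{-i-j}Q_{f_if_j}>0$ by branching.

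The series $a_k$ have non-negative coefficients and no constant term, and $a_{-d}\succeq A_d(x,0)\neq0$ by connectivity. Hence $A$ is strictly increasing in $x$, tends to $+\infty$ as $y\downarrow0$, and satisfies
\begin{equation}\label{eq:convex}
\partial_y^2A=\sum_kk(k-1)\,a_k(x)\,y^{k-2}\ \geq\ a_{-d}(x)\,(\yc^x)^{-d-2}>0\qquad\text{for }0<y<\yc^x .
\end{equation}

\begin{lemma}[Local form]\label{lem:local}
Let $x_0\in(0,\xc]$ and $y_0=\yc^{x_0}$. Then $A(x_0,y_0)=1$. Near the point $(x_0,\bW(x_0),y_0,F(x_0,y_0))$ there are real analytic functions $U(x,\bw,y,z)\neq0$, $S(x,\bw,y)$ and $D(x,\bw,y)$ such that, along the solution,
\begin{equation}\label{eq:prep}
(F-S)^2=D\qquad\text{and}\qquad A-1=2U\cdot(F-S).
\end{equation}
Moreover there are an odd integer $\ell\geq1$ and a function $h$, real analytic and non-zero at $y_0$, such that for $y<y_0$ close to $y_0$,
\begin{equation}\label{eq:ell}
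\begin{aligned}
D(x_0,\bW(x_0),y)&=h(y)^2(y_0-y)^\ell,\\
F(x_0,y)&=S(x_0,\bW(x_0),y)+h(y)(y_0-y)^{\ell/2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $P_z=A-1$ is non-zero at the given point. Since $F(x_0,\cdot)$ is continuous on its closed disk of convergence, the implicit function theorem continues it analytically across $y_0$. This contradicts Pringsheim's theorem. So $P=P_z=0<P_{zz}$ at that point, and Weierstrass preparation gives $P=U\cdot((z-S)^2-D)$, whence \eqref{eq:prep}.

The analytic function $D(x_0,\bW(x_0),\cdot)$ vanishes at $y_0$ and is non-negative on its left. It is not identically zero, as otherwise $F(x_0,\cdot)=S$ would be analytic at $y_0$. Let $\ell$ be the order of its zero. Then \eqref{eq:ell} holds for a suitable choice of the sign of $h$, because $F-S$ is continuous and non-zero just left of $y_0$. By Pringsheim's theorem again, $\ell$ is odd.
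\end{proof}

\subsection{$\ell$ belongs to $\{1,3\}$ via convexity}

We first express the fact that the solution does not survive beyond $\xc$.

\begin{lemma}[Criticality]\label{lem:critical}
We have $A(\xc,r)\geq1$ for all $r\in(0,\yc)$.
\end{lemma}

\begin{proof}
Write $F_*=F(\xc,\cdot)$ and suppose that $A(\xc,r)<1$. Then $z\mapsto P(\xc,\bW(\xc),r,z)$ vanishes at $F_*(r)$ with negative slope, so it is negative at $F_*(r)+\delta$ for some $\delta>0$. By continuity in the first argument of $P$, there is $x>\xc$ with
\begin{equation}\label{eq:super}
x\,Q\Big(r,\big(\Delta^iF_*(r)+r^{-i}\delta\big)_{0\leq i\leq K}\Big)\leq F_*(r)+\delta .
\end{equation}
The map $T:g\mapsto xQ(y,g,\dots,\Delta^Kg)$ preserves the order $\succeq$ on series in $y$ with non-negative coefficients. Let $\mathcal C$ be the set of series $g\succeq F_*$ with $g(r)\leq F_*(r)+\delta$. If $g\in\mathcal C$, then $Tg\succeq TF_*=(x/\xc)F_*\succeq F_*$. Also $\Delta^i(g-F_*)(r)\leq r^{-i}\delta$, so $Tg(r)\leq F_*(r)+\delta$ by \eqref{eq:super}. Thus $T$ maps $\mathcal C$ into itself, and $T^n0\preceq T^nF_*\in\mathcal C$ for all $n$.

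As a polynomial in $x$ and $y$, the iterate $T^n0$ has non-negative coefficients and agrees with $F$ up to order $x^n$. Letting $n\to\infty$ gives $W_0(x)\leq F_*(r)+\delta<\infty$, which is impossible for $x>\xc$.
\end{proof}

\begin{proposition}[Dichotomy]\label{prop:dichotomy}
In Lemma~\ref{lem:local} we have $\ell=1$ if $x_0<\xc$, and $\ell=3$ if $x_0=\xc$. Furthermore $A(\xc,y)>1$ for $0<y<\yc$.
\end{proposition}

\begin{proof}
By \eqref{eq:prep} and \eqref{eq:ell}, $A(x_0,y)-1$ is a convergent power series in $\sqrt{y_0-y}$ with leading term $\kappa(y_0-y)^{\ell/2}$, where $\kappa\neq0$. Therefore
$$\partial_y^2A(x_0,y)\sim\kappa\,\frac\ell2\Big(\frac\ell2-1\Big)(y_0-y)^{\ell/2-2}\qquad\text{as }y\uparrow y_0 .$$
By \eqref{eq:convex}, this quantity is positive and does not tend to $0$. As $\ell$ is odd, two cases remain.
\begin{itemize}
\item $\ell=1$ and $\kappa<0$. Then $A(x_0,\cdot)<1$ just left of $y_0$.
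\item $\ell=3$ and $\kappa>0$. Then the strictly convex function $A(x_0,\cdot)$ has value $1$ and slope $0$ at $y_0$, so it exceeds $1$ on $(0,y_0)$.
\end{itemize}
If $x_0=\xc$, Lemma~\ref{lem:critical} excludes the first case. If $x_0<\xc$, then $\yc\leq y_0$ and $A(x_0,\yc)<A(\xc,\yc)=1$, which excludes the second.
\end{proof}

\begin{example}[Planar maps]
Tutte's equation for rooted planar maps can be put in the form \eqref{eq:main} with $Q=(1+y)^2(1+f_0)^2+(1+y)(1+f_0+f_1)$. The known values $\xc=1/12$ and $W_0(\xc)=1/3$ give $\yc=1/5$ and
$$A(\xc,y)=1+\frac{(1-5y)^{3/2}\sqrt{1+y/3}}{12\,y}.$$
\end{example}

\section{The positive root of the kernel}

We now let $x\uparrow\xc$. In this section $U$, $D$ and $h$ are the functions given by Lemma~\ref{lem:local} for $x_0=\xc$, so that $\ell=3$.

\subsection{The root and the slope}

Let $0<x<\xc$. The convex function $A(x,\cdot)$ tends to $+\infty$ at $0$, and $A(x,\yc)<A(\xc,\yc)=1$. So there is a unique $u=u(x)\in(0,\yc)$ with $A(x,u)=1$, and
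$$m=m(x):=-\partial_yA(x,u)>0 .$$
By the implicit function theorem, $u$ is smooth and $u'=\partial_xA(x,u)/m$. For fixed $y\in(0,\yc)$ we have $A(x,y)\to A(\xc,y)>1$, so $u(x)>y$ for $x$ close to $\xc$. Hence $u(x)\to\yc$.

It follows that every partial derivative of $P$, evaluated along the solution at $(x,u)$, converges to its value at $(\xc,\yc)$. All of them are thus $O(1)$, and at $(x,u)$ we have
\begin{equation}\label{eq:order1}
P_x\asymp B_j\asymp P_{zz}\asymp1\qquad\text{and}\qquad\partial_yF=O(1).
\end{equation}
The first part comes from \eqref{eq:signs}. The second holds because $0\leq\partial_yF(x,u)\leq\partial_yF(\xc,u)$, which is bounded by \eqref{eq:ell} with $\ell=3$.

For $x$ close to $\xc$ and $y$ close to $u$, \eqref{eq:prep} gives $D=(A-1)^2/(4U^2)$ along the solution. Differentiating twice in $y$ at $y=u$, where $A-1$ vanishes, we get
\begin{equation}\label{eq:m}
m^2=2U^2\,D_{yy}(x,\bW(x),u).
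\end{equation}
Since $\ell=3$, we have $D_{yy}(\xc,\bW(\xc),\yc)=0$, and so $m\to0$.

\subsection{Differentiating the equation}

\begin{lemma}[Derivatives in terms of $m$]\label{lem:derivatives}
As $x\uparrow\xc$ we have $W_j'=O(1)$ for $j<K$, and
$$\partial_xF(x,u)\asymp\frac1m,\qquad u'\asymp\frac1{m^2},\qquad\sum_{j<K}W_j''\asymp\frac1{m^2}.$$
\end{lemma}

\begin{proof}
\textsc{First derivative.} Differentiating $P=0$ in $x$, with $y$ fixed, gives
\begin{equation}\label{eq:linear}
(1-A)\,\partial_xF=P_x-\sum_{j<K}B_jW_j' .
\end{equation}
At $y=u$ the left side vanishes. As the $W_j'$ are non-negative, \eqref{eq:order1} shows that they are bounded. Next apply $\partial_y$ to \eqref{eq:linear} and set $y=u$. Using \eqref{eq:order1} again,
$$m\,\partial_xF(x,u)=P_{xy}+P_{xz}\,\partial_yF+\sum_{j<K}\big(P_{w_jy}+P_{w_jz}\,\partial_yF\big)W_j'=O(1).$$

For the matching lower bound, put $H=\Delta^K\partial_xF$, so that $\Delta^i\partial_xF\succeq y^{K-i}H$ for $0\leq i\leq K$. By \eqref{eq:main},
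$$\partial_xF=\frac Fx+\sum_{i=0}^KA_i\,\Delta^i\partial_xF\ \succeq\ \frac Fx+y^KAH .$$
Fix $x$ and write $(1-A)H=\sum_{k\geq-K}c_ky^k$. For $k\geq0$, the coefficient of $y^{K+k}$ in the last display gives $c_k\geq W_{K+k}/x>0$. For $k<0$ we have $c_k=-[y^k]AH\leq0$. Thus $kc_k\geq0$ for every $k$, and
$$m\,H(x,u)=\partial_y\big[(1-A)H\big]_{y=u}=\sum_kkc_ku^{k-1}\geq c_1\geq\frac{W_{K+1}(x)}x\gtrsim1 .$$
Since $\partial_xF(x,u)\geq u^KH(x,u)$, we have proved that $\partial_xF(x,u)\asymp1/m$. This tends to infinity.

\textsc{Speed of the root.} From $A=1+P_z$ and the boundedness of the $W_j'$, we get at $(x,u)$
$$m\,u'=\partial_xA=P_{zz}\,\partial_xF+O(1)\asymp\frac1m .$$

\textsc{Second derivative.} Differentiate $P=0$ twice in $x$ with $y$ fixed, and then set $y=u$. The term $P_z\,\partial_x^2F$ vanishes, and what remains is
$$\sum_{j<K}B_jW_j''=P_{zz}\,(\partial_xF)^2+O\big(1+\partial_xF\big)\asymp\frac1{m^2}.$$
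The claim follows because $B_j\asymp1$ and $W_j''\geq0$.
\end{proof}

\begin{proposition}[Blow-up of the second derivative]\label{prop:second}
As $x\uparrow\xc$ we have $W_0''(x)\asymp(\xc-x)^{-1/2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:derivatives}, $\bW(\xc)-\bW(x)=O(\xc-x)$. Since $D$ is analytic in all its arguments, \eqref{eq:ell} with $\ell=3$ gives
\begin{align*}
D_{yy}(x,\bW(x),u)&=D_{yy}(\xc,\bW(\xc),u)+O(\xc-x)\\
&=\big(6h(\yc)^2+o(1)\big)(\yc-u)+O(\xc-x).
\end{align*}
The last term is negligible: $u'\asymp m^{-2}\to\infty$ and $\yc-u=\int_x^{\xc}u'$, so $\xc-x=o(\yc-u)$. By \eqref{eq:m} we get $m^2\asymp\yc-u$, and therefore $(\yc-u)\,u'\asymp1$. Integrating from $x$ to $\xc$ yields $(\yc-u)^2\asymp\xc-x$. Hence
$$\sum_{j<K}W_j''\asymp\frac1{m^2}\asymp\frac1{\yc-u}\asymp(\xc-x)^{-1/2}.$$
Finally $W_0''\leq\sum_{j<K}W_j''\lesssim1+W_0''$, by Lemma~\ref{lem:radii}(i) and the boundedness of $W_0'$.
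\end{proof}

\section{Proofs of the main results}

It remains to pass from singularities to coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebraic function $W_0$ is bounded on $[0,\xc]$. Near $\xc$ it is therefore a convergent Puiseux series in $Z=1-x/\xc$ with non-negative exponents. Let $cZ^\theta$ be its first non-zero term with $\theta\notin\{0,1\}$; such a term exists since $W_0''\neq0$. Then
$$W_0''(x)\sim c\,\theta(\theta-1)\,\xc^{-2}Z^{\theta-2},$$
and Proposition~\ref{prop:second} forces $\theta=3/2$ and $c>0$. By aperiodicity, $\xc$ is the only singularity of $W_0$ on $|x|=\xc$, so $W_0$ continues analytically to a larger disk slit along $[\xc,\infty)$. The transfer theorem gives
\[[x^n]W_0\sim\frac{c}{\Gamma(-3/2)}\,\xc^{-n}n^{-5/2}=\frac{3c}{4\sqrt\pi}\,\xc^{-n}n^{-5/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:y}]
Since $A_s\rhd y^b\Delta^tF$, we have $a_k(x)>0$ for all large $k$. So if $|y|=\yc^x$ and $y\neq\yc^x$, the triangle inequality is strict and $|A(x,y)|<A(x,\yc^x)=1$. Then $P_z\neq0$, and the implicit function theorem continues $F(x,\cdot)$ across $y$. Formula \eqref{eq:ell} continues it to a slit neighborhood of $\yc^x$. By transfer, $W_p(x)\sim C^x(\yc^x)^{-p}p^{-1-\ell/2}$ with $C^x\neq0$, and $C^x>0$ because $W_p(x)>0$. Proposition~\ref{prop:dichotomy} gives the value of $\ell$.
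\end{proof}

\section{Comments}

We close with the link to the probabilistic proof, and with the role of the hypotheses.

The step distribution of the random walk in \cite{CC25} is $\nu(-k)=a_k(x)\,(\yc^x)^k$. The identity $A(x,\yc^x)=1$ says that $\nu$ has total mass one. The two cases of Proposition~\ref{prop:dichotomy} say that its mean is $-\infty$ for $x<\xc$ and $0$ for $x=\xc$. Contat \& Curien obtain the counting exponent from a study of the walk at $\xc$. Here we approach $\xc$ from below, and the tilted step distribution $a_k(x)u^k$ enters only through its mean, which equals $-um$.

Aperiodicity is used only in the transfer step of Theorem~\ref{thm:main}. Branching and connectivity alone give Corollary~\ref{cor:y} and the expansion $W_0=W_0(\xc)-\xc W_0'(\xc)Z+cZ^{3/2}+o(Z^{3/2})$ with $c>0$. On the other hand, it is essential that $P$ be analytic at the critical point, which is automatic when $Q$ is a polynomial. For heavy-tailed weights this can fail, and other exponents do occur \cite{Che21}.

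\end{document}
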